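\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coroll}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\eps}{\varepsilon}

\title{Bipartite knots up to S-equivalence and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly which S-equivalence classes contain a bipartite knot, thus bringing the obstruction of Duzhin and Shkolnikov \cite{DS} to its final form. We then show, using one value of the HOMFLY polynomial, that every class contains infinitely many knots that are not bipartite. New non-bipartite knots include the pretzel knot $(-3,5,7)$, whose Alexander polynomial is $1$, and all torus knots $T(m,n)$ with $m,n\ge6$.
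\end{abstract}

\section{Problem}

A knot diagram is \textit{matched} if its crossings can be grouped in pairs, each pair being a full twist of two oppositely directed strands. A knot with such a diagram is \textit{bipartite}. The \textit{sign} of a pair is the common sign of its two crossings.

\medskip
\textbf{Examples.}

1. Rational knots are bipartite, and so are Montesinos knots with an even denominator \cite{DS,LL}.

2. So are all table knots with at most 8 crossings \cite{DS}; the last case, $8_{18}$, is due to Pavlikova \cite{Pav}.

3. A pretzel knot $P(p,q,r)$ whose parameters are odd and have a common factor is not bipartite \cite{DS,LL}.
\medskip

In 1987 Przytycki conjectured that non-bipartite knots exist (Problem 1.60 in \cite{Kir}). Duzhin and Shkolnikov \cite{DS} confirmed this by proving that a proper Alexander ideal of a bipartite knot never contains $1+t$. Their argument shows more: the Alexander module has a presentation matrix over $\Z[z^2]$, where $z^2=t+t^{-1}-2$. Liu \cite{Liu} recently derived from their Seifert matrix a numerical obstruction which survives certain local moves. Anokhina, Lanina and Morozov \cite{ALM1,ALM2} proposed a test of a different kind, based on the HOMFLY polynomial. As far as we know, however, every knot proved to be non-bipartite so far was detected by its Alexander module.

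Two questions remain. What exactly does a matched diagram impose on the Seifert form? And is this restriction sufficient for the knot itself to be bipartite? We answer both. A knot is S-equivalent to a bipartite one if and only if its Alexander module has generators whose Blanchfield products form a symmetric matrix (Theorem~\ref{th1}). On the other hand, there is an obstruction not determined by the Seifert form (Theorem~\ref{th2}). It shows that every Seifert matrix of positive size belongs to a non-bipartite knot, even with the concordance class and finitely many Vassiliev invariants prescribed (Theorem~\ref{th3}). Both answers come from the plane graph described in the next section.

\section{Network of a bipartite knot}

Put $x=z^2=t+t^{-1}-2$ and $R=\Z[x]$. By a \textit{network} we mean a finite plane graph with a root vertex, a spanning tree $T$ and edge weights $w_e\in R$, equal to $\pm1$ on $T$ and divisible by $x$ outside $T$. Loops and multiple edges are allowed. A network is \textit{simple} if all weights outside $T$ are $\pm x$.

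Recall from \cite{DS} that a matched diagram of a knot is the same thing as a circle on the sphere with disjoint signed chords, some inner and some outer. To recover the knot, one brings together the two arcs at the ends of each chord and gives them a full twist of the prescribed sign.

The outer chords cut the outer disc into regions. Put a vertex in each region and draw an edge across each outer chord; this gives a tree $T$. Prolong each inner chord to an edge between the vertices of the regions at its ends. An edge coming from a chord of sign $\eps$ gets the weight $\eps$ if it is in $T$, and $\eps x$ otherwise. With any choice of a root, we obtain a simple network. Every simple network arises in this way: take a regular neighborhood of $T$ for the outer disc.

Assign a variable $u_a$, the \textit{potential}, to every vertex $a$, with potential $0$ at the root. The \textit{energy} of a network is the quadratic form
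$$
\sum_{e=ab}w_e(u_a-u_b)^2 .
$$
We identify it with its symmetric matrix $A=A(x)$. Its size $n$ is the number of edges in $T$. Another system of coordinates is formed by the increments $\xi_1,\dots,\xi_n$ of the potential along the edges of $T$, directed away from the root. For $e=ab\notin T$ write $u_a-u_b=c_e^\top\xi$ with $c_e\in\Z^n$. In these coordinates the energy of a simple network is
\begin{equation}\label{EF}
E+xF,\qquad E=\operatorname{diag}(\eps_1,\dots,\eps_n),\qquad F=\sum_{e\notin T}\eps_e\,c_ec_e^\top .
\end{equation}

\section{Blanchfield pairings}

Let $\Lambda=\Z[t,t^{-1},(1-t)^{-1}]$, with the involution $\bar t=t^{-1}$. Note that $-x=(1-t)(1-t^{-1})$ is a unit of $\Lambda$. A Hermitian matrix $W$ over $\Lambda$ with $\det W\ne0$ defines a nonsingular pairing $\langle W\rangle$ on $\Lambda^n/W\Lambda^n$ by
$$
(a,b)\mapsto \bar a^\top W^{-1}b\in\Q(t)/\Lambda .
$$
Its isometry class is not changed by a congruence of $W$, for example by multiplication by $-x$, or by adding an invertible block.

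If $M$ is a Seifert matrix of a knot $K$, then
$$
\lambda=\big\langle(1-t)M+(1-t^{-1})M^\top\big\rangle
$$
is, up to the usual conventions, the \textit{Blanchfield pairing} on the Alexander module $H$ of $K$ (see \cite{FP}). Nothing is lost by inverting $1-t$, since it acts invertibly on $H$. The module $H$ is annihilated by the Conway polynomial $\nabla$, which we regard as a polynomial in $x$. We use Trotter's theorem \cite{Tro}: \textit{two Seifert matrices are S-equivalent if and only if their Blanchfield pairings are isometric}.

For symmetric integer matrices $X$ and $Y$, the congruence given by the matrix $\operatorname{diag}(I,(1-t^{-1})^{-1}I)$ shows that
\begin{equation}\label{block}
M=\begin{pmatrix}X&0\\ I&Y\end{pmatrix}\quad\text{has the pairing}\quad
\left\langle\begin{pmatrix}-xX&I\\ I&Y\end{pmatrix}\right\rangle .
\end{equation}

\begin{lemma}\label{l1}
The knot of a simple network with energy $A$ has a Seifert matrix of the form \eqref{block}. Its Blanchfield pairing is $\langle A\rangle$, and $\det A=\pm\nabla$.
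\end{lemma}

\begin{proof}
We take the Seifert surface of \cite[Lemma 1]{DS}. It consists of the inner disc with a full twist inserted at each inner chord, a flat band along each outer chord, and a Hopf band plumbed across each flat band. A basis of its homology is formed by the cores of the Hopf bands and the cycles $f_k$ that run along the $k$-th flat band and close up in the inner disc. It is shown there that the Seifert matrix has the form \eqref{block} with $X=-E$ and $Y_{kl}=lk(f_k,f_l^+)$.

Orient $f_k$ as the boundary of the region containing those vertices which the $k$-th edge of $T$ separates from the root. Then $f_k$ meets the inner chord $e$ algebraically $(c_e)_k$ times. Without the twists, the cycles $f_k$ would lie on a planar surface, whose Seifert form is zero. The twist at $e$ changes $lk(f_k,f_l^+)$ by $-\eps_e(c_e)_k(c_e)_l$. Hence $Y=-F$.

Since $E^{-1}=E$, the second matrix in \eqref{block} is congruent to the block sum of $xE$ and $-x^{-1}(E+xF)$, and the first of these blocks is invertible. Finally, $\det A$ and $\nabla$ differ by a unit of $\Lambda$, and both are polynomials in $x$ with constant term $\pm1$.
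\end{proof}

Call a Blanchfield pairing \textit{real} if $H$ has generators $a_1,\dots,a_k$ such that $\lambda(a_i,a_j)=\lambda(a_j,a_i)$ for all $i,j$. Clearly $\langle A\rangle$ is real if $A$ is a symmetric matrix over $R$. Here is the converse; the bilinear form in its proof is modeled on Trotter's scalar form \cite{Tro}.

\begin{lemma}\label{l2}
A real Blanchfield pairing is isometric to a pairing of the form \eqref{block}.
\end{lemma}

\begin{proof}
Put $s=1/x$ and $R'=\Z[s,s^{-1}]$, so that $\Lambda=R'\oplus tR'$. The polynomial $p(s)=s^{\deg\nabla}\nabla(1/s)$ is monic, annihilates $H$, and has $p(0)\ne0$. The values of $\lambda$ lie in
$$
p^{-1}\Lambda/\Lambda=(p^{-1}R'/R')\oplus t\,(p^{-1}R'/R').
$$
A value $(f+tg)/p$ fixed by the involution lies in the first summand. Indeed, $p$ divides $(t-t^{-1})g=(2t-x-2)g$, hence $2g$, hence $g$. This applies to all $\lambda(a_i,a_j)$, because $\lambda$ is Hermitian. After multiplying the generators by a power of $s$, we may assume that these values lie in $p^{-1}\Z[s]/\Z[s]$, which embeds in $p^{-1}R'/R'$.

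Let $N$ be the $\Z[s]$-span of the generators, a finitely generated abelian group, and let $N'$ be their $R'$-span. Then $H=N'+tN'$. If $a+ta'=0$ with $a,a'\in N'$, the above splitting shows that $a$ and $a'$ are orthogonal to all generators, so both vanish. Thus $H=N\otimes_{\Z[s]}\Lambda$.

For $a,a'\in N$, let $b(a,a')\in\Z$ be the coefficient of $s^{-1}$ in the expansion of $\lambda(a,a')$ at $s=\infty$. The form $b$ is symmetric, $s$ is self-adjoint, and
\begin{equation}\label{series}
\lambda(a,a')=\sum_{j\ge0}b(a,s^ja')\,s^{-j-1}.
\end{equation}
Hence $b$ is nondegenerate, and $N$ is a lattice of finite index in its dual $N^*\subset N\otimes\Q$.

The operator $s$ is nilpotent on $N^*/N$. To see this, take $\varphi\in N^*$. The $\Z[s]$-linear map $a\mapsto\sum_j b(\varphi,s^ja)s^{-j-1}$ from $N$ to $p^{-1}\Z[s]/\Z[s]$ extends $\Lambda$-linearly to $H$. As $\lambda$ is nonsingular, the extension equals $\lambda(c+tc',\cdot)$ for some $c,c'\in N'$, and the splitting gives $c'=0$. If $s^jc\in N$, then \eqref{series} yields $s^j\varphi=s^jc\in N$.

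Now choose a maximal $s$-invariant lattice $L$ between $N$ and $N^*$ on which $b$ is integral. Then $L\subset N'$, $H=L\otimes_{\Z[s]}\Lambda$, and \eqref{series} holds on $L$ modulo $R'$. We claim that $sL^*\subset L$. Otherwise there is $j\ge1$ with $s^jL^*\not\subset L$ and $s^{j+1}L^*\subset L$. The lattice $L+s^jL^*$ is then larger than $L$ and $s$-invariant. It is also integral, because $b(s^j\varphi,s^j\psi)=b(\varphi,s^{2j}\psi)$ and $2j\ge j+1$. This is a contradiction.

Let $B$ and $S$ be the matrices of $b$ and $s$ in a basis of $L$. The matrix $C=SB^{-1}$ is symmetric, and it is integral by the claim. The module $H$ is the cokernel of $sI-S$, and $\lambda$ has the matrix $B(sI-S)^{-1}$. Consider
$$
W=\begin{pmatrix}xC&I\\ I&B\end{pmatrix}.
$$
Its cokernel is generated by the first half of the basis vectors, with the relation matrix $I-xCB=x(sI-S)$. The upper left block of $W^{-1}$ is $-sB(sI-S)^{-1}$. Therefore $\langle W\rangle=-s\lambda$, and multiplication by $(1-t)^{-1}$ is an isometry between this pairing and $\lambda$.
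\end{proof}

\section{Planar realization}

The matrix $F$ in \eqref{EF} is far from arbitrary, since it comes from a plane graph. We now show that this restriction leaves no trace in the Blanchfield pairing.

Call two symmetric matrices over $R$ \textit{equivalent} if they are related by congruences over $R$ and by adding or deleting blocks of determinant $\pm1$. Equivalent matrices define isometric pairings. We use the following \textit{elimination rule}. If $\xi,\eta$ are two of the coordinates and $Q$ does not involve $\xi$, then
\begin{equation}\label{rule}
\pm2\xi\eta+Q\quad\text{is equivalent to}\quad Q|_{\eta=0}.
\end{equation}
Indeed, write $Q=c\eta^2+2\eta\ell+Q|_{\eta=0}$, where $\ell$ is linear in the other coordinates, and absorb $\ell$ into $\xi$. The unimodular summand $\pm2\xi\eta+c\eta^2$ splits off. In the rest of this section a vertex and its potential are denoted by the same letter.

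\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.25,font=\small]
\coordinate (a) at (0,0); \coordinate (b) at (3.4,0);
\coordinate (p) at (1.7,1.5); \coordinate (q) at (0,2.2);
\draw (a)--node[below]{$-x$}(b);
\draw (p)--node[above right]{$x$}(b);
\draw (a) to[bend right=30] node[right]{$-x$} (p);
\draw (a)--node[left]{$f$}(q);
\draw[line width=2pt] (a)--node[above left]{$1$}(p)--node[above]{$-1$}(q);
\foreach \v in {a,b,p,q} \fill (\v) circle (2.2pt);
\node[below left] at (a) {$a$}; \node[below right] at (b) {$b$};
\node[above right] at (p) {$p$}; \node[above left] at (q) {$p'$};
\begin{scope}[xshift=5cm]
\coordinate (l) at (0,0); \coordinate (m) at (2,0); \coordinate (r) at (4,0);
\coordinate (o) at (2,1.3); \coordinate (c) at (2,2.2);
\draw (l)--node[below]{$\eps\beta$}(m)--node[below]{$-\eps\beta$}(r);
\draw (l)--node[above left]{$-\eps\beta$}(o)--node[above right]{$\eps\beta$}(r);
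\draw[line width=2pt] (m)--node[right]{$\eps$}(o)--node[right]{$-\eps$}(c);
\foreach \v in {l,m,r,o,c} \fill (\v) circle (2.2pt);
\node[below left] at (l) {$l$}; \node[below] at (m) {$a$};
\node[below right] at (r) {$r$}; \node[above left] at (o) {$p$};
\node[above] at (c) {$c$};
\end{scope}
\end{tikzpicture}
\caption{Two fragments of networks; thick edges belong to the tree}
\label{fig}
\end{figure}

\begin{lemma}\label{l3}
The energy of any network is equivalent to the energy of a simple network.
\end{lemma}

\begin{proof}
Call $f\in xR$ \textit{admissible} if an edge $ab$ of weight $f$ can be replaced by a plane fragment of a simple network, attached only at $a$ and $b$, without changing the equivalence class of the energy, whatever the rest of the network is. Admissible weights form an additive group: use parallel edges, and reverse all signs in a fragment. This group contains $x$.

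Let $f$ be admissible, and consider the left fragment in Fig.~\ref{fig}. With $\xi=p-a$, $\eta=p'-a$ and $\ell=a-b$, its energy is
$$
(1-x)\xi^2-(\eta-\xi)^2+f\eta^2+x(\xi+\ell)^2-x\ell^2=2\xi(\eta+x\ell)+(f-1)\eta^2 .
$$
By \eqref{rule} it can be replaced by $(f-1)x^2\ell^2$, so $(f-1)x^2$ is admissible. Taking $f=0$, we see that $x^2$ is admissible. Hence $x^2f$ is admissible whenever $f$ is, and all of $xR$ is admissible.
\end{proof}

\begin{lemma}\label{l4}
Any symmetric matrix $A$ over $R$ with $\det A(0)=\pm1$ is equivalent to the energy of a network.
\end{lemma}

\begin{proof}
\textit{Step 1: a normal form.} Add the block $\operatorname{diag}(1,-1)$ to $A$, and let $n$ be the new size. Now $A(0)$ is odd, indefinite and unimodular, so it is diagonalizable over $\Z$ \cite[Ch.~II]{MH}. Assume that it is diagonal.

Modulo $x^n$ the diagonal entries of $A$ are invertible, so elementary congruences (adding a multiple of one basis vector to another) make $A$ diagonal modulo $x^n$. Modulo $1+x$ we have an integer matrix, and elementary congruences make it tridiagonal: apply Euclid's algorithm to the entries $a_{12},\dots,a_{1n}$, then to $a_{23},\dots,a_{2n}$, and so on. The ideals $(x^n)$ and $(1+x)$ are comaximal, so an elementary matrix modulo either of them lifts to an elementary matrix over $R$ which is the identity modulo the other. We may therefore assume that
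$$
A=A_0+A_1,
$$
where $A_0$ is tridiagonal, $A_0(0)=\operatorname{diag}(\eps_1,\dots,\eps_n)$ with $\eps_j=\pm1$, and $A_1$ is divisible by $x^n(1+x)$.

The form $A_0$ equals $\sum\eps_ju_j^2+\sum f_ju_j^2+\sum g_j(u_j-u_{j+1})^2$ with $f_j,g_j\in xR$. This is the energy of a fan with the root $u_0=0$ and the tree edges $u_0u_j$. Draw it in a lower half-plane, with $u_0,u_1,\dots,u_n$ in this order on the boundary line. We call these vertices \textit{terminals} and put $y_j=u_j-u_{j-1}$. It remains to add $A_1$.

\textit{Step 2: two operations.} Each of the following operations builds the network upwards and leaves $n+1$ terminals accessible from above.

The first adds an edge of weight $f\in xR$ between $u_{j-1}$ and $u_j$. It adds $fy_j^2$ to the energy.

The second, a \textit{shift}, depends on $j\in\{1,\dots,n-1\}$, $\beta\in xR$ and $\eps=\pm1$. It attaches the right fragment of Fig.~\ref{fig} to $l=u_{j-1}$, $a=u_j$, $r=u_{j+1}$, and makes $c$ the new $j$-th terminal. With $\xi=p-a$, the energy of this fragment is
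$$
2\eps\xi\big(c-a-\beta(r-l)\big)-\eps(c-a)^2 .
$$
No later operation involves $p$, so \eqref{rule} applies in the final network. Thus, up to equivalence, the shift adds $-\eps\beta^2(u_{j+1}-u_{j-1})^2$ to the energy and replaces the potential $u_j$ by $u_j+\beta(u_{j+1}-u_{j-1})$. In terms of the $y$'s this is the substitution
$$
g_j(\beta):\quad y_j\mapsto y_j+\beta(y_j+y_{j+1}),\qquad y_{j+1}\mapsto y_{j+1}-\beta(y_j+y_{j+1}).
$$

\textit{Step 3: what can be added.} Let $\mathcal M$ be the set of forms $Q(y_1,\dots,y_n)$ that can be added to the energy, up to equivalence, by a sequence of operations which restores the potentials of all terminals. It is an additive group containing $xR\cdot y_j^2$. It is also invariant under the substitution $g_j(x)$. Indeed, perform the shift with $(\beta,\eps)=(x,1)$, then the sequence for $Q$, then the shift with $(\beta,\eps)=(-x,-1)$. The contributions of the two shifts cancel.

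Apply $g_j(x)$ to $fy_j^2$, where $f\in xR$. The result is $fx(1+x)\cdot2y_jy_{j+1}$ plus multiples of $y_j^2$ and $y_{j+1}^2$ with coefficients in $xR$. Hence
$$
x^2(1+x)R\cdot2y_jy_{j+1}\subset\mathcal M .
$$
For $i<j$, the substitution $g_j(x)$ takes $2y_iy_j$ to $(1+x)\cdot2y_iy_j+x\cdot2y_iy_{j+1}$. By induction on $j-i$, we get
$$
x^{j-i+1}(1+x)R\cdot2y_iy_j\subset\mathcal M\qquad(i<j).
$$
So $\mathcal M$ contains every form whose matrix is divisible by $x^n(1+x)$. This condition is the same in the coordinates $y$ and $u$, and therefore $A_1\in\mathcal M$.
\end{proof}

\section{HOMFLY polynomial}

We define the HOMFLY polynomial by $v^{-1}P(L_+)-vP(L_-)=zP(L_0)$, with value $1$ on the unknot. An extra trivial component multiplies it by $\delta=(v^{-1}-v)/z$. Let $\zeta=e^{\pi i/4}$, and let $J(L)$ be the value of $P(L)$ at
$$
v=\zeta,\qquad z=i,\qquad\text{where}\quad\delta=-\sqrt2 .
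$$
For a knot, $P\in\Z[v^{\pm2},z^2]$, so $J$ is a Gaussian integer.

Denote by $\mathbf1$ the tangle formed by the two oppositely directed sides of a band, and by $\mathbf e$ the same band cut across. The skein relation shows that, in computing $J$,
\begin{equation}\label{lock}
\text{a full twist of sign $\eps$}\;=\;i^{\eps}\cdot\mathbf1+\zeta^{3\eps}\cdot\mathbf e .
\end{equation}
The resulting state sum for matched diagrams is well known for all $v$ and $z$ \cite{PP,Jae,ALM1}. At our point it becomes a Gauss sum.

\begin{lemma}\label{l5}
If $K$ is the knot of a simple network with energy $A$ of size $n$, then
$$
J(K)=2^{-n/2}\,\zeta^{\sign A(0)}\sum_{\sigma\in\{0,1\}^n}i^{-\sigma^\top A(-1)\sigma}.
$$
\end{lemma}

\begin{proof}
Apply \eqref{lock} to all pairs. The term $\mathbf1$ erases a chord, and the term $\mathbf e$ performs surgery along it. Encode a state by the set $S$ consisting of the tree edges where $\mathbf1$ is chosen and the other edges where $\mathbf e$ is chosen. Its circles bound a regular neighborhood of the spanning subgraph with the edge set $S$. If this subgraph has $k(S)$ components, there are $2k(S)+|S|-n-1$ circles. So the state contributes $\delta^{-n-2}\,2^{k(S)}\delta^{|S|}$ times the product of its coefficients from \eqref{lock}.

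The number $2^{k(S)}$ counts the functions $\sigma$ from the vertices to $\{0,1\}$ that take equal values at the ends of each edge of $S$. Summing over $S$ first, we find that $J(K)$ is $\delta^{-n-2}$ times the sum over all $\sigma$ of a product of edge factors. For an edge of sign $\eps$ these factors are:
$$
\begin{array}{l|c|c}
 &\text{equal values at the ends}&\text{different values}\\ \hline
e\in T&\zeta^{3\eps}+i^\eps\delta=-\zeta^{\eps}&\zeta^{3\eps}=-\zeta^\eps\, i^{-\eps}\\
e\notin T&i^\eps+\zeta^{3\eps}\delta=1&i^{\eps}
\end{array}
$$
Fixing $\sigma=0$ at the root gives a factor $2=\delta^2$. The product of the numbers $-\zeta^\eps$ over $T$ is $(-1)^n\zeta^{\sign A(0)}$, and the remaining factors multiply to $i^{-\sigma^\top A(-1)\sigma}$.
\end{proof}

The next two lemmas show that for general knots $J$ behaves quite differently. For a knot $C$, let $C_2$ be the oriented boundary of an untwisted annulus with core $C$, and put
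$$
h(C)=\delta J(C_2)-1 .
$$

\begin{lemma}\label{l6}
An untwisted band tied in the knot $C$ can be replaced, in computing $J$, by
\begin{equation}\label{band}
h(C)\cdot\mathbf1+\frac{1-h(C)}{\delta}\cdot\mathbf e .
\end{equation}
The number $h(C)$ is a nonzero Gaussian integer, multiplicative under connected sum. For the two trefoils it equals $-1\pm2i$.
\end{lemma}

\begin{proof}
The skein relation reduces the knotted band to a combination $\alpha\mathbf1+\beta\mathbf e$. Its two closures are the unknot and $C_2$, so $\alpha+\beta\delta=1$ and $\alpha\delta+\beta=J(C_2)$. Since $\delta^2=2$, this gives \eqref{band}. Multiplicativity follows from $\mathbf e^2=\delta\mathbf e$.

By \eqref{lock}, the untwisted Whitehead double of $C$ with a clasp of sign $\eps$ has
\begin{equation}\label{wh}
J=i^\eps+\zeta^{3\eps}J(C_2)=1+\frac{h(C)-1}{1+\eps i}.
\end{equation}
This is a Gaussian integer. Hence $h(C)$ is a Gaussian integer congruent to $1$ modulo $1+i$, and so it is not zero.

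Let $C$ be the positive trefoil. For $z=q-q^{-1}$ and $v=q^{-N}$, the polynomial $\delta P$ is the quantum $sl_N$ invariant in the standard module $V$. We have $V\otimes V^*=1+W$, with $W$ the adjoint module, so $\delta P(C_2)-1$ is the invariant of the zero-framed trefoil colored by $W$. By the Rosso--Jones formula \cite{RJ}, it equals
$$
\theta_W^{-6}\sum_Qc_Q\,\theta_Q^{3/2}\dim_qQ,\qquad\text{where}\quad S^2W-\textstyle\bigwedge^2W=\sum_Qc_QQ
$$
and $\theta_Q=q^{(\mu,\mu+2\rho)}$ for the simple module $Q$ of highest weight $\mu$. For $N\ge4$,
$$
S^2W-\textstyle\bigwedge^2W=1+Q_++Q_--Q_0-Q_0^*,
$$
where
\begin{gather*}
Q_+=S^2V\otimes S^2V^*-V\otimes V^*,\qquad
Q_-=\textstyle\bigwedge^2V\otimes\bigwedge^2V^*-V\otimes V^*,\\
Q_0=S^2V\otimes\textstyle\bigwedge^2V^*-W .
\end{gather*}
These are simple modules with highest weights $(2,0,\dots,0,-2)$, $(1,1,0,\dots,0,-1,-1)$ and $(2,0,\dots,0,-1,-1)$. Thus $\theta_{Q_\pm}=q^{4N\pm4}$, $\theta_{Q_0}=q^{4N}$ and $\theta_W=q^{2N}$. Writing $D_\pm,D_0$ for the quantum dimensions, we get
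$$
\delta P(C_2)-1=v^{12}+v^6(q^6D_++q^{-6}D_--2D_0).
$$
The $D$'s are rational functions of $v$ and $q$ whose denominators are products of powers of $v$, $q$ and $q\pm q^{-1}$. As the identity holds for all $N\ge4$, it holds for independent $v$ and $q$.

The quantum dimensions of $S^2V$ and $\bigwedge^2V$ add up to $\delta^2$, whence $D_++D_-+2D_0=\delta^4-4\delta^2+2$. At $q=e^{\pi i/6}$ and $v=\zeta$ we have $z=i$, $q^{\pm6}=-1$ and $\delta^2=2$. So $h(C)=v^{12}+2v^6=-1-2i$. The mirror image has the conjugate value.
\end{proof}

\begin{lemma}\label{l7}
If $m,n\ge6$ are coprime, then $|J(T(m,n))|^2>2$.
\end{lemma}

\begin{proof}
Put $t=q^2$ and $z=q-q^{-1}$. Jones's formula \cite[\S9]{Jon} for the positive torus knot reads
$$
P(T(m,n))=(v/q)^{(m-1)(n-1)}\,\frac{1-t}{1-v^2}\sum_{k=0}^{m-1}(-t^n)^k s_{(m-k,1^k)},
$$
where the Schur functions are evaluated at the power sums $p_j=(1-v^{2j})/(1-t^j)$. By Pieri's rule, the sum multiplied by $1-t^n$ is the coefficient of $u^m$ in
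$$
\exp\sum_{j\ge1}\frac{p_j(1-t^{nj})u^j}{j}=\prod_{j=0}^{n-1}\frac{1-v^2t^ju}{1-t^ju}.
$$

Write $n=6N+r$ and $m=6M+s$ with $0\le r,s\le5$; then $N,M\ge1$. Interchanging $m$ and $n$ if necessary, we may assume that either $r\in\{1,5\}$, or $r=3$ and $s\in\{2,4\}$. Now put $t=e^{\pi i/3}$, $v^2=i$ and $w=u^6$. Six consecutive factors of the product give $(1+w)/(1-w)$. So the product equals
$$
\frac{(1+w)^N}{(1-w)^{N+1}}\,G_r(u),\qquad G_r(u)=\prod_{j=0}^{r-1}(1-it^ju)\prod_{j=r}^5(1-t^ju)=\sum_{k=0}^6g_ku^k .
$$
Let $d_k$ be the coefficient of $w^k$ in the first factor. It is an integer, and $d_M\ge2N+1\ge3$. We obtain
$$
|J|=\frac{|g_s|\,d_M}{\sqrt2\,|1-t^r|}\quad(s\ne0),\qquad
|J|=\frac{|d_M+g_6d_{M-1}|}{\sqrt2\,|1-t^r|}\quad(s=0).
$$
We have
$$
G_1=\frac{(1-iu)(1-u^6)}{1-u},\qquad G_5=\frac{(1-t^5u)(1+u^6)}{1-it^5u}.
$$
In both cases $|1-t^r|=1$, $|g_s|=\sqrt2$ for $1\le s\le5$, and $g_6=-i$. Hence $|J|^2\ge d_M^2/2>2$. For $r=3$, put $y=tu$. Then
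$$
G_3=(1-2iy-2y^2+iy^3)(1+2y+2y^2+y^3),
$$
so $|g_2|=|g_4|=4$ and $|J|^2=2d_M^2>2$.
\end{proof}

\section{Main results}

\begin{theorem}\label{th1}
The following conditions on a knot $K$ are equivalent.
\begin{itemize}
\item[(a)] $K$ is S-equivalent to a bipartite knot.
\item[(b)] A Seifert matrix of $K$ is S-equivalent to $\left(\begin{smallmatrix}X&0\\ I&Y\end{smallmatrix}\right)$, with $X$ and $Y$ symmetric.
\item[(c)] The Blanchfield pairing of $K$ is isometric to $\langle A\rangle$, where $A$ is a symmetric matrix over $\Z[z^2]$ with $\det A(0)=\pm1$.
\item[(d)] The Blanchfield pairing of $K$ is real.
\end{itemize}
\end{theorem}

\begin{proof}
The implication (a)$\Rightarrow$(b) is \cite[Lemma 1]{DS}, (b)$\Rightarrow$(c) follows from \eqref{block}, and (c)$\Rightarrow$(d) is clear. Lemma~\ref{l2} and Trotter's theorem give (d)$\Rightarrow$(b). Lemmas \ref{l4}, \ref{l3} and \ref{l1} and Trotter's theorem give (c)$\Rightarrow$(a).
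\end{proof}

\begin{coroll}\label{c1}
An ideal of $\Z[t,t^{-1}]$ is an Alexander ideal of some bipartite knot if and only if it is generated by polynomials in $z^2$ whose constant terms have greatest common divisor $1$.
\end{coroll}

\begin{proof}
The matrix $A$ of (c) presents $H$ over $\Z[t,t^{-1}]$ as well, because $\det A(0)=\pm1$. This gives the necessity, already known from \cite{DS}. Conversely, such an ideal contains a polynomial $p_1(x)$ with $p_1(0)=1$. Adding multiples of it to the generators, we get generators $p_1,\dots,p_k$ all of which have constant term $1$. By Lemmas \ref{l4}, \ref{l3} and \ref{l1}, the matrix $\operatorname{diag}(p_1,\dots,p_k)$ belongs to a bipartite knot, and its $k$-th ideal is the given one.
\end{proof}

For instance, $(3,t^2+1)=(1-x,1+2x)$ is the second ideal of the bipartite knot $4_1\#5_2$. So this ideal alone is not an obstruction, contrary to an announcement at the end of the 2011 preprint version of \cite{DS}.

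\begin{coroll}\label{c2}
Every knot with a cyclic Alexander module is S-equivalent to a bipartite knot. For knots with $\nabla=1+az^2$, $a\ne0$, the converse also holds.
\end{coroll}

\begin{proof}
With one generator, condition (d) is empty. Conversely, under (c) the module $H$ is extended from the cokernel of $A$ over $R$. This cokernel is a finitely generated module of rank one over the principal ideal domain $R/(1+ax)=\Z[1/a]$. It is torsion-free, since the Alexander module of a knot has no $\Z$-torsion. Hence it is cyclic.
\end{proof}

Cyclicity can be tested by an ideal class argument, as in \cite{FS}. If $M$ is a $2\times2$ Seifert matrix with $\det M=a\ne0$, then $H=\Z[1/a]^2$ and $t\cdot M\xi=M^\top\xi$. As $\det(M\xi,M^\top\xi)=\pm\xi^\top M\xi$, the module is cyclic exactly when $\xi^\top M\xi$ represents a unit of $\Z[1/a]$. For $P(3,3,7)$ we have $a=13$, and the form is, up to sign, $3\xi_1^2+3\xi_1\xi_2+5\xi_2^2$. Modulo $3$ it never equals a power of $13$. So $P(3,3,7)$ is not bipartite, although its second ideal is trivial and all its Alexander ideals are those of a twist knot.

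We turn to the second obstruction. Let $d(K)$ be the dimension of $H/(2,t^2+t+1)H$ over $\F_4$.

\begin{theorem}\label{th2}
If $K$ is bipartite, then $|J(K)|^2$ is either $0$ or $2^{d(K)}$. If, in addition, the Alexander polynomial of $K$ is $1$, then $J(K)=1$.
\end{theorem}

\begin{proof}
Let $B=A(-1)$ in Lemma~\ref{l5}. The value $\sigma^\top B\sigma$ modulo $4$ depends only on $\sigma$ modulo $2$. Put $G(B)=2^{-n/2}\sum_{\sigma\in\F_2^n}i^{-\sigma^\top B\sigma}$. Then
$$
|G(B)|^2=2^{-n}\sum_{\tau}i^{-\tau^\top B\tau}\sum_\sigma(-1)^{\sigma^\top B\tau}=\sum_{B\tau\equiv0\ (2)}i^{-\tau^\top B\tau}.
$$
This is the sum of a character over the kernel of $B$ modulo $2$, so it is $0$ or the order of that kernel. In $\F_4$ we have $x=-1$, and by Lemma~\ref{l1} the kernel has dimension $d(K)$.

If $\nabla=1$, then $\det A(x)=\pm1$ for all real $x$. Hence $B$ is unimodular and $\sign B=\sign A(0)$. The number $G$ is invariant under congruence, multiplicative under block sums, and equal to $\zeta^{\mp1}$ for the matrix $(\pm1)$. Since $B\oplus\operatorname{diag}(1,-1)$ is diagonalizable over $\Z$, we get $G(B)=\zeta^{-\sign B}$ and $J(K)=1$.
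\end{proof}

\begin{coroll}\label{c3}
The following knots are S-equivalent to bipartite knots, but are not bipartite: the torus knots $T(m,n)$ with $m,n\ge6$, the untwisted Whitehead doubles of the trefoils, and the pretzel knots $P(-3,5,7)$ and $P(3,3,5)$.
\end{coroll}

\begin{proof}
All these knots have cyclic Alexander modules. Indeed, the group of a torus knot has two generators; the doubles and $P(-3,5,7)$ have $\nabla=1$; and for $P(3,3,5)$ the form $3\xi_1^2+3\xi_1\xi_2+4\xi_2^2$ represents the unit $4$ of $\Z[1/10]$. So Corollary~\ref{c2} applies, and $d\le1$.

Torus knots violate Theorem~\ref{th2} by Lemma~\ref{l7}, and the doubles by Lemma~\ref{l6} and \eqref{wh}. For odd $p,q,r$ put $\alpha=i^{(p-1)/2}$, $\beta=i^{(q-1)/2}$, $\gamma=i^{(r-1)/2}$, with the convention that $P(1,1,1)$ is the positive trefoil. A positive twist \eqref{lock} acts on the span of $\mathbf1$ and $\mathbf e$ with eigenvalues $1$ and $i$. Therefore $J(P(p,q,r))$ is a polynomial of degree at most one in each of $\alpha,\beta,\gamma$. It is determined by its values for $p,q,r=\pm1$, which are $1\pm i$ for the two trefoils and $1$ for the six unknots. This gives
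$$
2J(P(p,q,r))=1+i(\alpha\beta+\beta\gamma+\gamma\alpha)+(1-i)\alpha\beta\gamma .
$$
Thus $J(P(-3,5,7))=-1$ and $J(P(3,3,5))=2-i$, and both values are forbidden by Theorem~\ref{th2}.
\end{proof}

\begin{theorem}\label{th3}
Let $K$ be any knot, $\Sigma$ a Seifert surface of $K$ of genus $g\ge1$, and $N$ a positive integer. There are infinitely many non-bipartite knots that bound a surface with the same Seifert matrix as $\Sigma$, are smoothly concordant to $K$, and share with $K$ all Vassiliev invariants of order at most $N$.
\end{theorem}

\begin{proof}
Present $\Sigma$ as a disc with $2g$ bands. Tie a knot $C$ in each band, with zero framing, and call the new boundary $K_C$. The Seifert matrix does not change, so $d(K_C)=d(K)$. By \eqref{band}, $J(K_C)=\Phi(h(C))$, where
$$
\Phi(y)=\sum_S y^{2g-|S|}\Big(\frac{1-y}{\delta}\Big)^{|S|}J(\partial\Sigma_S).
$$
Here $S$ runs over the sets of bands, and $\Sigma_S$ is $\Sigma$ with the bands of $S$ cut. Cutting all bands leaves a disc, so $\Phi(0)=\delta^{-2g}=2^{-g}$. But $\Phi(1)=J(K)$ is a Gaussian integer. Hence the polynomial $\Phi$ is not constant.

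By Gusarov's theorem \cite{Gus}, knots modulo Vassiliev invariants of order at most $N$ form a group under connected sum. Choose a knot $C'$ such that $C_1=3_1\#C'$ is trivial in this group, and let $C$ be the sum of $C_1$ and its reversed mirror image. Then $C$ is slice and trivial in this group, and $|h(C)|\ge\sqrt5$ by Lemma~\ref{l6}.

Let $C^k$ be the sum of $k$ copies of $C$. Tying a knot in a band is a satellite operation. Such an operation takes concordant companions to concordant knots, and pulls back invariants of order at most $N$ to invariants of order at most $N$. So $K_{C^k}$ is concordant to $K$ and has the same invariants up to order $N$. Finally, $|J(K_{C^k})|=|\Phi(h(C)^k)|\to\infty$. These knots therefore belong to infinitely many types, and for large $k$ they are not bipartite by Theorem~\ref{th2}.
\end{proof}

\section{Loose ends}

The point $v=\zeta$, $z=i$ has a simple explanation. At $z^2=-1$, the HOMFLY polynomial of a matched diagram is, up to a monomial, the Jones polynomial of the link obtained by replacing each pair with one crossing. This is the ``precursor'' of \cite{ALM1,ALM2}, and the idea of using it as a test for bipartite knots is theirs. What we add is the choice of $v$. At $v^2=i$ the Jones polynomial of the precursor is evaluated at the point where it reduces to the Arf invariant \cite{Mur}, so it is confined to a very small set. The HOMFLY polynomial of a general knot is subject to no such restriction at this point.

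To sum up, the description of bipartite knots is now complete at the level of S-equivalence, and no condition on the Seifert matrix can guarantee a matched diagram for a nontrivial knot. We have not obtained a criterion for an individual knot to be bipartite. In particular, we do not know a non-bipartite knot that passes the tests of both Theorem~\ref{th1} and Theorem~\ref{th2}, although we expect such knots to exist. Among torus knots only the families $T(m,n)$ with $m=3,4,5$ remain. The knots $T(3,4)$ and $T(3,5)$ are bipartite by Example~1, and we cannot decide the case of $T(3,7)$.

\end{document}
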